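\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tl}{\vartriangleleft}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof that poset limits can be totally ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hladk\'y, M\'ath\'e, Patel and Pikhurko [\emph{Poset limits can be totally
ordered}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{367} (2015), 4319--4337] solved a
problem of Janson by showing that kernels on the unit interval with its usual
order suffice to represent all poset limits.

We give a short proof of this theorem and of its stronger form, which says that
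every strict kernel on an atomless space is a pull-back of such a kernel along
an inclusion. The proof approximates a kernel by its restrictions to finite
sets and takes the lower limit, so that the kernel axioms hold exactly at every
stage.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of large finite structures is said to converge if each fixed small
structure has a limiting density in it. For graphs, this notion and the
corresponding analytic limit objects come from Lov\'asz and Szegedy~\cite{LS}
and Borgs et al~\cite{BCLSV}. Limits of posets were studied by Brightwell and
Georgiou~\cite{BG} and by Janson~\cite{J11}, whose framework we now recall.

A \emph{poset} $(P,\prec)$ is a finite set with a \emph{strict order}, that is,
an irreflexive and transitive relation. For posets $(P,\prec)$ and
$(P',\prec')$, let $t(P,P')$ be the proportion of maps $\phi:P\to P'$ such that
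$a\prec b$ implies $\phi(a)\prec'\phi(b)$. A sequence of posets
$\{P_n\}_{n\in\N}$ with $|P_n|\to\infty$ is \emph{convergent} if
$\lim_{n\to\infty}t(P,P_n)$ exists for each poset~$P$.

\begin{definition}
Let $(S,\C F,\mu)$ be a probability space and let $\tl$ be a strict order on
$S$ which, as a set of pairs, belongs to $\C F\otimes\C F$. Then
$(S,\C F,\mu,\tl)$ is an \emph{ordered probability space}. A \emph{kernel} on
it is an $\C F\otimes\C F$-measurable function $W:S^2\to[0,1]$ satisfying
\begin{align}
 W(x,y)>0\ &\Rightarrow\ x\tl y,\label{axiom1}\\
 W(x,y)>0\text{ and }W(y,z)>0\ &\Rightarrow\ W(x,z)=1\label{axiom2}
\end{align}
for all $x,y,z\in S$. It is \emph{strict} if the converse of~\eqref{axiom1}
also holds. For a poset $P$, put
\begin{equation}\label{density}
 t(P,W):=\int_{S^P}\prod_{a\prec b}W(x_a,x_b)\prod_{a\in P}\dd\mu(x_a).
\end{equation}
\end{definition}

\begin{theorem}[Janson~{\cite[Theorem~1.7]{J11}}]\label{exists}
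If $\{P_n\}_{n\in\N}$ is convergent, then some kernel $W$ on some ordered
probability space satisfies $t(P,W)=\lim_{n\to\infty}t(P,P_n)$ for all
posets~$P$.
\end{theorem}

Call a kernel \emph{standard} if its space is $([0,1],\C B,\lambda,<)$, the
unit interval with its Borel sets, Lebesgue measure and usual order.
Janson~\cite[Problem~1.10]{J11} asked whether the kernel in
Theorem~\ref{exists} can be chosen standard, and settled the case of interval
orders in~\cite{J12}. The problem was solved by Hladk\'y, M\'ath\'e, Patel and
Pikhurko.

\begin{theorem}[{\cite[Theorem~1.7]{HMPP}}]\label{limit}
If $\{P_n\}_{n\in\N}$ is convergent, then some standard kernel $U$ satisfies
$t(P,U)=\lim_{n\to\infty}t(P,P_n)$ for all posets~$P$.
\end{theorem}

They also obtained a more precise statement, for which we need two more
notions.

\begin{definition}
The \emph{pull-back} of a function $U$ on $[0,1]^2$ along $f:S\to[0,1]$ is
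$U^f(x,y):=U(f(x),f(y))$. The map $f$ is an \emph{inclusion} of
$(S,\C F,\mu,\tl)$ into $([0,1],\C B,\lambda,<)$ if it is measure-preserving
and $f(x)<f(y)$ for almost all pairs $(x,y)$ with $x\tl y$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.9]{HMPP}}]\label{main}
Let $W$ be a strict kernel on an atomless ordered probability space. Then there
are an inclusion $f$ of this space into $([0,1],\C B,\lambda,<)$ and a standard
kernel $U$ such that $W=U^f$ almost everywhere.
\end{theorem}

Taking for $W$ the indicator function of $\tl$, one sees that every atomless
ordered probability space has an inclusion into the unit interval
\cite[Theorem~1.10]{HMPP}.

There are two proofs of Theorem~\ref{limit} in~\cite{HMPP}. The analytic one
starts from Theorem~\ref{exists} and goes through Theorem~\ref{main}. It builds
$f$ first, after showing that almost up-closed sets split every set of positive
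measure, and then recovers $U$ by means of conditional expectations and a
Radon--Nikodym derivative. The combinatorial one develops a Regularity Lemma
for posets and takes a martingale limit. Both produce a function that
satisfies~\eqref{axiom1} and~\eqref{axiom2} only almost everywhere, and then
repair it using Lebesgue points. Poset limits have since been placed in general
model-theoretic frameworks by Aroskar and Cummings~\cite{AC} and by Coregliano
and Razborov~\cite[Section~7.3]{CR}, but we know of no shorter proof of
Theorem~\ref{limit} or~\ref{main}.

We derive both theorems from the following statement, in which the map is not
asked to preserve measure.

\begin{theorem}\label{core}
For every kernel $W$ on an ordered probability space $(S,\C F,\mu,\tl)$ there
are a measurable function $g:S\to[0,1]$ and a standard kernel $V$ such that
$W=V^g$ almost everywhere.
\end{theorem}

Two changes make the argument short. First, we never average $W$, since
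averaging can destroy the kernel axioms \cite[Remark~3.4]{HMPP}. We evaluate
$W$ at one point from each part of a suitable finite partition. This gives
standard kernels, and their lower limit is again a standard kernel. Thus there
is nothing to repair, and no differentiation or martingale theorem is needed.
Second, we adjust the measure last, by the monotone rearrangement of $g$. As
$V$ vanishes on the diagonal, ties between values of $g$ can be broken without
looking at the order, so no splitting lemma is needed either.

We keep two ideas from~\cite[Sections~4 and~5]{HMPP}: the slices of a kernel
are monotone, and $S$ should be ordered lexicographically by a sequence of
up-closed sets. The other ingredients are credited where they appear.

After fixing notation in Section~\ref{notation}, we prove four elementary
lemmas in Section~\ref{aux}. Section~\ref{pf:core} contains the proof of
Theorem~\ref{core}, and Section~\ref{pf:main} deduces Theorems~\ref{limit}
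and~\ref{main}. We end with some remarks in Section~\ref{conclusion}.

\section{Measure theory notation}\label{notation}

We write $I_A$ for the indicator function of a set $A$. For functions on $S^2$,
both the $L^1$-norm $\|\cdot\|_1$ and the abbreviation ``a.e.''\ refer to
$\mu\otimes\mu$. For closed subspaces $H,K$ of the real Hilbert space
$L^2(\mu)$, let $H\otimes K$ be the closed linear span in $L^2(\mu\otimes\mu)$
of the functions $u(x)v(y)$ with $u\in H$ and $v\in K$. Probability spaces are
not assumed to be separable or complete.

Besides Fubini's theorem, we use two textbook facts. One is that
$L^2(\mu)\otimes L^2(\mu)=L^2(\mu\otimes\mu)$. The other is that every atomless
probability space has a measure-preserving map to $([0,1],\C B,\lambda)$, see
e.g.\ \cite[Lemma~A.2]{J13}.

From now on, $W$ is a kernel on $(S,\C F,\mu,\tl)$. By~\eqref{axiom1}, at least
one of $W(x,y)$ and $W(y,x)$ is zero; in particular, $W(x,x)=0$. An
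\emph{up-set} is a set $A\in\C F$ such that $x\in A$ and $W(x,y)>0$ imply
$y\in A$.

\section{Auxiliary lemmas}\label{aux}

\begin{lemma}\label{closure}
\textup{(i)} If $V_1,V_2,\dots$ are standard kernels, then so is
$\liminf_{k\to\infty}V_k$.

\textup{(ii)} If $V$ is a standard kernel and $Q:[0,1]\to[0,1]$ is
non-decreasing, then $V^Q$ is a standard kernel.
\end{lemma}

\begin{proof}
Both functions are Borel. If $\liminf_k V_k$ is positive at some point, then so
is $V_k$ for all large $k$; hence both axioms pass to the lower limit. In~(ii),
axiom~\eqref{axiom2} is inherited from $V$, while $V^Q(s,t)>0$ gives
$Q(s)<Q(t)$ and so $s<t$.
\end{proof}

The next lemma passes from the slices of $W$ to $W$ itself. Orthogonality does
here what conditional expectations do in~\cite[Section~5]{HMPP}, which follows
Borgs, Chayes and Lov\'asz~\cite{BCL}.

\begin{lemma}\label{upsets}
For every $\e>0$ there is a finite linear combination $W'$ of functions
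$I_{A\times B}$, with $A$ and $B$ up-sets, such that $\|W-W'\|_1\le\e$.
\end{lemma}

\begin{proof}
Let $H\subseteq L^2(\mu)$ be the closed linear span of the indicator functions
of up-sets. It contains the constants, as $S$ is an up-set. By~\eqref{axiom2},
if $W(x,y)>0$ then
\[
 W(z,x)\le W(z,y)\quad\text{and}\quad W(x,z)\ge W(y,z)\qquad\text{for all $z\in S$.}
\]
So $\{x:W(z,x)>c\}$ and $\{x:W(x,z)\le c\}$ are up-sets for all $z\in S$ and
all real $c$. Every $[0,1]$-valued function $u$ is the uniform limit of
$\frac1m\sum_{j=0}^{m-1}I_{\{u>j/m\}}$. Hence all slices $W(z,\cdot)$ and
$W(\cdot,z)$ lie in $H$.

By Fubini's theorem, $W$ is therefore orthogonal to $u(x)v(y)$ whenever $u$ or
$v$ is in $H^\perp$. Since $L^2(\mu\otimes\mu)$ is the orthogonal sum of
$H\otimes H$, $H\otimes H^\perp$ and $H^\perp\otimes L^2(\mu)$, we get
$W\in H\otimes H$. This gives the required approximation in the $L^2$-norm,
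which dominates the $L^1$-norm.
\end{proof}

Choosing random representatives of the parts of a partition is a familiar
device from proofs of removal lemmas; see Petrov~\cite{P} for a use close to
the following one.

\begin{lemma}\label{sample}
Let $\C P$ be a finite partition of $S$ into non-empty measurable sets, and let
$W':S^2\to\mathbb R$ be constant on $C\times D$ for all $C,D\in\C P$. Then
there are points $z_C\in C$, for $C\in\C P$, such that
\begin{equation}\label{error}
 \sum_{C,D\in\C P}\int_{C\times D}|W(x,y)-W(z_C,z_D)|\dd\mu(x)\dd\mu(y)
 \le 2\,\|W-W'\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Choose the points independently, $z_C$ according to $\mu$ conditioned on $C$
(or arbitrarily in $C$, if $\mu(C)=0$). Fix parts $C,D$ of positive measure,
let $c$ be the value of $W'$ on $C\times D$, and put
$\delta:=\int_{C\times D}|W-c|$. It is enough to show that the $(C,D)$-term
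of~\eqref{error} has expectation at most $2\delta$.

If $C\ne D$, this term is at most $\delta+\mu(C)\mu(D)\,|W(z_C,z_D)-c|$, whose
expectation is $2\delta$. If $C=D$, the term equals $\int_{C\times C}W$. As one
of $W(x,y)$ and $W(y,x)$ is zero,
\[
 W(x,y)\le|W(x,y)-W(y,x)|\le|W(x,y)-c|+|W(y,x)-c|,
\]
and integration over $C\times C$ again gives the bound $2\delta$.
\end{proof}

The last lemma is classical and does not involve the order. Its second part
goes back to Ryff~\cite{Ry}. For completeness we include the usual proof by
the distributional transform (cf.~\cite{Ru}).

\begin{lemma}\label{rearrange}
For every measurable $g:S\to[0,1]$ there is a non-decreasing
$Q:[0,1]\to[0,1]$ whose distribution under $\lambda$ is that of $g$ under
$\mu$. If $\mu$ is atomless, then moreover $g=Q\circ f$ a.e.\ for some
measure-preserving $f:S\to[0,1]$.
\end{lemma}

\begin{proof}
Let $F(s):=\mu(g\le s)$, $F_-(s):=\mu(g<s)$ and
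$Q(t):=\min\{s\in[0,1]:F(s)\ge t\}$. The minimum exists as $F$ is
right-continuous. The first claim follows from
\begin{equation}\label{quantile}
 Q(t)\le s\iff t\le F(s),\qquad s,t\in[0,1].
\end{equation}

Let $\mu$ be atomless. Only countably many level sets of $g$ have positive
measure, so there is a measurable $h:S\to[0,1]$ that is uniformly distributed
on each of them. Put $f:=(1-h)\,F_-(g)+h\,F(g)$. Fix $t\in[0,1]$ and let
$s:=Q(t)$, so that $F_-(s)\le t\le F(s)$. On $\{g<s\}$ we have $f\le F(g)<t$.
On $\{g>s\}$ we have $f\ge F_-(g)\ge F(s)\ge t$. The part of $\{g=s\}$ where
$f<t$ has measure $t-F_-(s)$. Thus $\mu(f<t)=t$, and $f$ is measure-preserving.
Finally, $f\le F(g)$ and~\eqref{quantile} give $Q\circ f\le g$. The two sides
have the same integral, so they agree a.e.
\end{proof}

\section{Proof of Theorem~\ref{core}}\label{pf:core}

For $k\in\N$, let $W_k'$ be given by Lemma~\ref{upsets} with $\e=2^{-k}$. List
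all the up-sets used in these functions as $A_1,A_2,\dots$, with repetitions
allowed, and define
\[
 g:=\sum_{i=1}^\infty 3^{-i}I_{A_i}.
\]
(Up to a constant factor, this is Szpilrajn's characteristic function of a
sequence of sets~\cite{Sz}.) Since each $A_i$ is an up-set,
\begin{equation}\label{monotone}
 W(x,y)>0\ \Rightarrow\ g(x)\le g(y).
\end{equation}

\begin{claim}\label{step}
For each $k$ there is a standard kernel $V_k$ with $\|W-V_k^g\|_1\le2^{1-k}$.
\end{claim}

\begin{proof}[Proof of Claim.]
Take $n$ such that $W'_k$ uses only $A_1,\dots,A_n$. Divide $[0,1]$ into
finitely many intervals according to the value of $\lfloor3^ns\rfloor$, and let
$\C P$ consist of their non-empty preimages under $g$. Since
$\lfloor3^ng\rfloor=\sum_{i=1}^n3^{n-i}I_{A_i}$, the functions
$I_{A_1},\dots,I_{A_n}$ are constant on each part of $\C P$. So
Lemma~\ref{sample} applies to $\C P$ and $W_k'$, and provides points $z_C$.

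If the interval containing $s\in[0,1]$ has a non-empty preimage $C$, put
$r(s):=z_C$. Note that $g(r(s))$ lies in the same interval as $s$. Define the
step function
\[
 V_k(s,t):=\begin{cases}
 W(r(s),r(t)),&\text{if $r(s)$ and $r(t)$ are defined,}\\
 0,&\text{otherwise.}
 \end{cases}
\]
It inherits~\eqref{axiom2} from $W$. Suppose that $V_k(s,t)>0$. Then
$r(s)\ne r(t)$, so $s$ and $t$ lie in different intervals. Also
$g(r(s))\le g(r(t))$ by~\eqref{monotone}, so the interval of $s$ comes first.
Hence $s<t$, and $V_k$ is a standard kernel. Finally, $V_k^g$ equals
$W(z_C,z_D)$ on $C\times D$, so the required bound follows from~\eqref{error}.
\end{proof}

By Claim~\ref{step}, the function $\sum_k|W-V_k^g|$ is integrable, so
$V_k^g\to W$ a.e. By Lemma~\ref{closure}(i), $V:=\liminf_kV_k$ is a standard
kernel, and $V^g=\liminf_kV_k^g=W$ a.e.\qed

\section{Proofs of Theorems~\ref{limit} and~\ref{main}}\label{pf:main}

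Given a kernel $W$, take $g$ and $V$ from Theorem~\ref{core} and $Q$ from
Lemma~\ref{rearrange}. Then $U:=V^Q$ is a standard kernel by
Lemma~\ref{closure}(ii).

Since $W=V^g$ a.e., and $g$ and $Q$ have the same distribution,
\eqref{density} gives $t(P,W)=t(P,U)$ for every poset $P$. Applied to the
kernel from Theorem~\ref{exists}, this proves Theorem~\ref{limit}.

Now let $W$ be strict and $\mu$ atomless. Lemma~\ref{rearrange} gives a
measure-preserving $f$ with
\[
 U^f=V^{Q\circ f}=V^g=W\quad\text{a.e.}
\]
For almost all pairs with $x\tl y$ we therefore have $U(f(x),f(y))=W(x,y)>0$,
and so $f(x)<f(y)$. Thus $f$ is an inclusion, which proves
Theorem~\ref{main}.\qed

\section{Concluding remarks}\label{conclusion}

Our proof of Theorem~\ref{main} uses no result from the theory of poset or
graph limits. For Theorem~\ref{limit} we use Theorem~\ref{exists} only to have
some kernel to start from, as does the analytic proof in~\cite{HMPP}. The
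Regularity Lemma for posets from~\cite{HMPP} is a separate result, which we
neither use nor reprove.

Although Theorem~\ref{core} allows atoms and non-strict kernels, its
exceptional null set cannot be removed. This is shown by an example
from~\cite[Section~8]{HMPP}. Let $T$ be an irrational rotation of the circle
with the uniform measure, let $x\tl y$ if $y=T^k(x)$ for some $k\ge1$, and let
$W$ be the indicator function of $\tl$. If $W=V^g$ held everywhere, then
$g(x)<g(T(x))$ for all $x$. This is impossible, because $g$ and $g\circ T$ have
the same integral.

\end{document}
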